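\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\inj}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Csm}{\mathcal{C}^{\mathrm{sm}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\pp}{\mathfrak{p}}
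\newcommand{\mm}{\mathfrak{m}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CC}{CC}

\title[Torus-equivariant elliptic cohomology of Weierstrass curves]{An algebraic model for rational torus-equivariant elliptic cohomology of Weierstrass curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a torus $G$ of any rank we attach a rational $G$-equivariant cohomology theory to every Weierstrass cubic over a $\Q$-algebra, allowing nodal and cuspidal fibres. It is represented by a formal object of the algebraic model $d\A(G)$. Its value on the sphere of a virtual complex representation is the cohomology of a line bundle on a flat projective scheme. The case of a smooth complex curve and $G=\T^2$ is a theorem of Barucco. All these theories are base changes of one connective theory, whose non-equivariant coefficients are $\pi_*\mathrm{tmf}\otimes\Q$. The geometric input is a degeneration of the powers of an elliptic curve which stays flat, with the expected cohomology, across the cuspidal cubic.
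\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
For a torus $G$, Greenlees and Shipley \cite{GS} identify rational $G$-spectra with the differential graded objects of an abelian category $\A(G)$. A cohomology theory can therefore be built out of functions on an algebraic variety. Greenlees \cite{Gre05} obtained circle-equivariant elliptic cohomology in this way. Barucco \cite[Theorem 1.4]{Bar} treated the $2$-torus. Starting from a smooth complex elliptic curve $C$, he constructs a formal object of $d\A(\T^2)$ whose value on a representation sphere $S^V$ is the cohomology of a line bundle $\Oc(-D_V)$ on $C\times C$. He leaves higher rank open, and expects that the Adams spectral sequence will no longer collapse there.

Much is known for smooth curves by other methods. Lurie \cite{Lur} and Gepner and Meier \cite{GM} construct integral theories from oriented spectral elliptic curves, and \cite{GM} shows that the $\T^r$-fixed points of $\mathrm{TMF}$ are a sum of $2^r$ shifts of $\mathrm{TMF}$. On the algebraic side, Greenlees \cite{Gre26} has recently shown in every rank that the resolution of a sphere in $\A(G)$ corresponds to the Cousin complex of a line bundle.

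The connective spectrum $\mathrm{tmf}$, however, belongs to the family of \emph{all} Weierstrass cubics. The usual way to treat a singular cubic is to keep only its smooth locus, a multiplicative or additive group. This gives $K$-theory or ordinary cohomology \cite{Gre05,BK}, and the finiteness of the elliptic theory is lost. To retain it one must compactify the powers of the smooth locus. The product $C^r$ is unsuitable, since addition does not extend to it and so most characters do not define maps $C^r\to C$. We show that there is a natural compactification which is flat over the whole family, and that Barucco's theorem holds for it in every rank.

\subsection{The main result}
Let $R=\Q[a,b]$, with $a$ and $b$ of weights $4$ and $6$. Let $\Cc$ be the projective cubic $y^2=x^3+ax+b$ over $R$, with identity section $e$. A Weierstrass curve $C$ over a $\Q$-algebra $k$ is the base change of $\Cc$ along a map $R\to k$. We impose no condition on the discriminant.

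Let $H$ be a subgroup of a torus $G$, and let $V=\sum v_zz$ be a virtual complex representation of $G$ with $V^G=0$. (Trivial summands only suspend.) Choose a finite set $\Sigma$ of characters which spans $G^*\otimes\Q$ and contains the characters of $V$. Where $\Cc$ is smooth, evaluation on $\Sigma$ maps $\Hom(H^*,\Cc)$ to the fibre power $\Cc^\Sigma$. Define $X_H$ to be the normalization of the whole of $\Cc^\Sigma$ in this scheme. Every $z\in\Sigma$ is then a morphism $X_H\to\Cc$, and we set
\[
\Oc(-D_V)=\bigotimes_z z^*\Oc(e)^{\otimes -v_z}.
\]
We will see that the cohomology of this sheaf does not depend on $\Sigma$. Write $X_{H,C}=X_H\otimes_Rk$. If $C$ is smooth, this is $\Hom(H^*,C)$.

\begin{theorem}\label{thm:main}
Let $G$ be a torus and $C$ a Weierstrass curve over a commutative $\Q$-algebra $k$. There is a formal object $EC_G\in d\A(G)$, compatible with base change in $k$, which represents a $2$-periodic cohomology theory. For every subgroup $H$ the scheme $X_{H,C}$ is flat and projective over $k$, and for every virtual complex representation $V$ as above
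\begin{equation}\label{eq:main}
EC_H^n(S^V)\cong\bigoplus_{s\equiv n\bmod 2}H^s(X_{H,C},\Oc(-D_V)).
\end{equation}
The Adams spectral sequence for $EC_G^*(S^V)$ collapses at the second page.
\end{theorem}

Here $EC_H$ is the restricted theory, so every compact abelian Lie group occurs. For $H=G=\T^2$, a smooth complex curve and an actual representation $V$, this is Barucco's theorem.

The objects $EC_G$ come from a universal one. For a finitely generated abelian group $\Lambda$, let $R_\Lambda$ be the normalization of $R$ in the scheme $\Hom(\Lambda_\tors,\Cc)$ over the locus of smooth curves. It is a product of rings of modular forms with level structure, and it is free over $R$. Let $h_\Lambda(q)$ be the polynomial which counts a homogeneous basis by weight.

\begin{theorem}\label{thm:univ}
There is a commutative $R$-algebra $\EE_G$ in $\A(G)$ such that $EC_G\simeq\EE_G\otimes_Rk[u^{\pm1}]$ for every $C$. Its values are
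\begin{equation}\label{eq:univ}
\EE_H^n(S^V)\cong\bigoplus_{s-2w=n}H^s(X_H,\Oc(-D_V))_w,
\end{equation}
where $w$ is the weight. Moreover:
\begin{enumerate}
\item As a graded $R$-module, $\pi_*^H\EE_G\cong R_{H^*}\otimes\bigwedge(H^*\otimes\Q)$, with $H^*\otimes\Q$ in degree $1$. In particular the non-equivariant coefficients are $R\cong\pi_*\mathrm{tmf}\otimes\Q$, and the value on any finite $G$-spectrum is finitely generated over $R$.
\item Let $V$ be an actual representation on which $H$ acts with finite kernel, and let $m=\dim H$. Then $\EE_H^*(S^{-V})=H^0(X_H,\Oc(D_V))$ and $\EE_H^*(S^V)=H^m(X_H,\Oc(-D_V))$ are free over $R$. The weights of their generators are counted, respectively, by
\[
\sum_{I}h_{H^*/I}(q)\,q^{\rk I}(q-1)^{|I|-\rk I}(1-q)^{m-\rk I},\qquad
\sum_{I}h_{H^*/I}(q)\,(q^{-1}-1)^{|I|-\rk I}(q-1)^{m-\rk I}.
\]
Here $I$ runs over the sublists of the list of characters of $V$, and $\rk I$ is the rank of their span in $H^*$.
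\end{enumerate}
\end{theorem}

Part (1) is a rational, connective counterpart of the fixed point computation of \cite{GM}. We do not treat non-abelian groups or compare our theory with that of \cite{GM}, and we claim the multiplicative structure only in $\A(G)$. Integrally, the flatness statement is false (Remark \ref{rem:integral}).

Several ideas are borrowed. From \cite{Bar} we take the use of the Cousin complex as an injective resolution, and the action of Euler classes through the formal logarithm. Lemma \ref{lem:moving} is a linear, higher rank form of his moving lemma. The flatness proof uses the acyclicity of the universal vector extension, known for abelian schemes from Coleman \cite{Col} and Laumon \cite{Lau}. It combines this with deletion and contraction, as in the theory of arrangements. The schemes $X_H$ are elliptic relatives of the closures of linear spaces studied in \cite{AB}, and restriction to the divisor of a character is used for Jacobi forms of rank two in \cite{WW}.

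\subsection{Outline of the paper}
Section \ref{sec:schemes} defines the schemes $X_H$ and identifies their divisors. Section \ref{sec:flat} contains the main geometric result, Theorem \ref{thm:geom}, which gives flatness and computes cohomology. In Section \ref{sec:cousin} we form the Cousin complex. In Section \ref{sec:construction} we turn it into a complex of injectives in $\A(G)$ and prove that this complex is exact (Proposition \ref{prop:exact}). The two theorems are deduced in Section \ref{sec:values}. The facts we use about $\A(G)$ are collected in Appendix \ref{app}.

\subsection{Notation and Conventions}
Spectra are rational and subgroups are closed. Characters are written additively, and $H^\perp\subseteq G^*$ consists of those trivial on $H$. A \emph{list} in an abelian group is a finite formal sum of elements with non-negative multiplicities. A set or list \emph{spans} $\Lambda$ if it spans $\Lambda_\Q=\Lambda\otimes\Q$. We write $\Gamma'\preceq\Gamma$ if $\Gamma'\subseteq\Gamma$ and $\Gamma/\Gamma'$ is torsion-free.

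Products of schemes are over $R$. The functions $x$ and $y$ have weights $2$ and $3$. The schemes and line bundles we define are equivariant for the corresponding scaling, so their cohomology is graded by weight. In $\A(G)$, weight $w$ is placed in homological degree $2w$.

We put $\Delta=4a^3+27b^2$ and let $\Cc^\circ$ be the part of $\Cc$ where $\Delta\ne0$. The relative smooth locus $\Csm$ is a smooth commutative group scheme, and its group law extends to an action on $\Cc$ \cite[II.2.7]{DR}. Finally, $\ell\in R[[x/y]]$ is the logarithm of the formal group of $\Csm$, normalized by $\ell=x/y+\cdots$. It has weight $-1$, and $\ell^3y\in1+\ell R[[\ell]]$.

\section{The correspondence subgroups-subschemes}\label{sec:schemes}

In this section we extend $\Hom(\Lambda,\Cc^\circ)$ over the discriminant. Throughout this section and the next, $\Lambda$ is a finitely generated abelian group of rank $r$, and $\Sigma\subseteq\Lambda$ is a finite set that spans. Allowing torsion in $\Lambda$ is necessary for the inductions.

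\begin{definition}
Evaluation $\Hom(\Lambda,\Cc^\circ)\to(\Cc^\circ)^\Sigma$ is a finite map. Let $X=X(\Lambda,\Sigma)$ be the normalization of $\Cc^\Sigma$ in $\Hom(\Lambda,\Cc^\circ)$. For $z\in\Sigma$ denote the corresponding projection by $z\colon X\to\Cc$, and put
\[
D_z=z^{-1}(e),\qquad \Lc_z=z^*\Oc(e),\qquad \Lc_V=\bigotimes_z\Lc_z^{\otimes v_z}\quad\text{for }V=\sum_{z\in\Sigma}v_zz.
\]
\end{definition}

Thus $X$ is the unique normal scheme, finite over $\Cc^\Sigma$, in which the locus $\Delta\neq0$ is dense and equal to $\Hom(\Lambda,\Cc^\circ)$. It is projective over $R$, and $\Lc_\Sigma=\bigotimes_{z\in\Sigma}\Lc_z$ is ample. In the notation of the introduction, $X_H=X(H^*,\Sigma)$ and $\Oc(-D_V)=\Lc_V^{-1}$. Here and below we keep the letter $\Sigma$ for its image in a quotient.

An inclusion $\Sigma\subseteq\Sigma'$ gives a proper birational map $X(\Lambda,\Sigma')\to X(\Lambda,\Sigma)$. By density, a relation $z=\sum n_iz_i$ among elements of $\Sigma$ holds between the corresponding morphisms on the open set where all the $z_i$ take values in $\Csm$.

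\begin{lemma}\label{lem:torsion}
The ring $R_\Lambda$ is free over $R$, and $X$ maps to $\Spec R_\Lambda$. A torsion element $z\in\Lambda$ defines a map $\Spec R_\Lambda\to\Cc$, which on each component is either equal to $e$ or disjoint from $e$.
\end{lemma}
\begin{proof}
The ring $R_\Lambda$ is normal of dimension two, hence Cohen--Macaulay. It is finite and graded over $R$, hence free. Its elements are integral over $R$, so they are regular on the normal scheme $X$. If $nz=0$, then on a component where $z$ is not generically $e$ the function $x(z)$ is a root of the square of the $n$th division polynomial. That polynomial has leading coefficient $n^2\in R^\times$, so $x(z)$ and $y(z)$ lie in $R_\Lambda$.
\end{proof}

Consequently, adding torsion elements to $\Sigma$ does not change $X$, and $X=\Spec R_\Lambda$ if $r=0$. For torsion $z\in\Sigma$, the bundle $\Lc_z$ is trivial, and $D_z=X(\Lambda/z,\Sigma)$ is a union of components of $X$.

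\begin{lemma}\label{lem:divisor}
If $z\in\Sigma$ has infinite order, then $D_z$ is an effective Cartier divisor and $D_z=X(\Lambda/z,\Sigma)$. The bundle $\Lc_z|_{D_z}$ is free on a generator of weight $1$.
\end{lemma}
\begin{proof}
The map $z$ is not identically $e$ on any component, so $D_z$ is Cartier. The generator is $\ell^{-1}$.

Choose $v\colon\Lambda\to\Z$ with $n=v(z)\neq0$. Let $g\in\Csm$ act on the factor $w$ of $\Cc^\Sigma$ through $v(w)g$. This is compatible with translation on $\Hom(\Lambda,\Cc^\circ)$. Normalization commutes with smooth base change, so we obtain an automorphism $(g,p)\mapsto(g,g\cdot p)$ of $\Csm\times X$. It carries $\Csm\times D_z$ isomorphically onto
\[
\{(g,p)\in\Csm\times X\mid z(p)=ng\}.
\]
This scheme is \'etale over $X$, because multiplication by $n$ is \'etale on $\Csm$. Hence $\Csm\times D_z$ is normal and its locus $\Delta\ne0$ is dense. The same is then true of $D_z$. Since $D_z$ is finite over $\Cc^\Sigma$ and restricts to $\Hom(\Lambda/z,\Cc^\circ)$, it is $X(\Lambda/z,\Sigma)$.
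\end{proof}

\begin{corollary}\label{cor:dim}
If $z_1,\dots,z_s\in\Sigma$ are linearly independent, then $D_{z_1}\cap\dots\cap D_{z_s}$ is regularly embedded of codimension $s$ and equals $X(\Lambda/(z_1,\dots,z_s),\Sigma)$. Every fibre of $X\to\Spec R$ has dimension at most $r$.
\end{corollary}
\begin{proof}
For the first claim, iterate Lemma \ref{lem:divisor}. For the second, we may assume that $\Sigma$ contains no torsion elements. Then $\sum_z D_z$ is ample, so a component of a fibre of dimension $n\geq1$ meets some $D_z$ in dimension at least $n-1$. Now use induction on $r$.
\end{proof}

\section{Cohomology and flatness}\label{sec:flat}

We now show that $X$ has the cohomology of an abelian scheme over $R_\Lambda$, although its fibres degenerate. Let $\xi$ be the generator of $H^1(\Cc,\Oc)\cong R$ defined by the principal part $\ell^{-1}$. It has weight $1$. Put $\xi_z=z^*\xi$.

\begin{theorem}\label{thm:geom}
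Let $X=X(\Lambda,\Sigma)$.
\begin{enumerate}
\item The assignment $z\mapsto\xi_z$ extends to a linear map $\Lambda_\Q\to H^1(X,\Oc)$, which induces an isomorphism $R_\Lambda\otimes\bigwedge\Lambda_\Q\cong H^*(X,\Oc)$.
\item If a list $V$ in $\Sigma$ spans, then $\Lc_V$ has cohomology only in degree $0$, and $\Lc_V^{-1}$ has cohomology only in degree $r$. Both modules are free over $R$.
\item The scheme $X$ is flat over $R$.
\item For $\Sigma\subseteq\Sigma'$, the map $f\colon X(\Lambda,\Sigma')\to X$ satisfies $\mathbf Rf_*\Oc=\Oc$. In particular $H^*(X,\Lc_V)$ is independent of $\Sigma$ for every virtual $V$.
\end{enumerate}
\end{theorem}

\subsection{The vector extension}
Let $\Pc$ be the sheaf of functions on the $\mathbb G_a$-torsor over $\Cc$ with class $\xi$. Locally $\Pc=\Oc[t]$, and the derivation $\partial/\partial t$ is globally defined. The subsheaves $\Pc_n$ of polynomials of degree at most $n$ satisfy $\Pc_n/\Pc_{n-1}=\Oc$.

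\begin{lemma}\label{lem:P}
We have $\RG(\Cc,\Pc)=R$. There is a locally free sheaf $\Pc'$ which has $\Oc(e)$ as a direct summand and fits in an exact sequence
\[
0\to\Pc\to\Pc'\to\Oc(e)|_e\to0.
\]
\end{lemma}
\begin{proof}
The connecting map $H^0(\Pc_n/\Pc_{n-1})\to H^1(\Pc_{n-1}/\Pc_{n-2})$ is multiplication by $n\xi$, which is an isomorphism. This gives the first claim.

Let $\Pc'$ be the pushout of $\Pc\leftarrow\Oc\to\Oc(e)$. Since $H^1(\Cc,\Oc(e))=0$, the inclusion $\Oc\to\Oc(e)$ extends successively over all the $\Pc_n$. The resulting map $\Pc\to\Oc(e)$ defines a retraction $\Pc'\to\Oc(e)$.
\end{proof}

For a list $W$ in $\Sigma$ put $\Pc_W=\bigotimes_{w\in W}w^*\Pc$. This is the sheaf of functions on the torsor with class $(\xi_w)_{w\in W}$. Let $\omega^\bullet$ be the dualizing complex of $X$ relative to $R$. Call a locally free sheaf $\M$ on $X$, possibly of infinite rank, \emph{good} if both
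\[
F_+(\M)=\RG(X,\M)\qquad\text{and}\qquad F_-(\M)=\RG(X,\omega^\bullet[-r]\otimes\M)
\]
are flat $R$-modules concentrated in degree $0$. For $z\in\Sigma$ of infinite order, Lemma \ref{lem:divisor} and adjunction give exact triangles, up to a shift of weight,
\begin{equation}\label{eq:triangle}
F_\pm(\M)\longrightarrow F_\pm(\M\otimes\Lc_z)\longrightarrow F_\pm(\M|_{D_z}).
\end{equation}
The last term is formed on $D_z=X(\Lambda/z,\Sigma)$, where the rank is $r-1$.

\begin{proposition}\label{prop:good}
Part (1) of Theorem \ref{thm:geom} holds. If two lists $W$ and $V$ in $\Sigma$ together span, then $\Pc_W\otimes\Lc_V$ is good.
\end{proposition}
\begin{proof}
We use induction on $r$. The case $r=0$ follows from Lemma \ref{lem:torsion}. The same lemma shows that a torsion element has trivial torsor and trivial line bundle, so we may assume that $\Sigma$ contains none. In Steps 1--3, $W\subseteq\Sigma$ is a basis of $\Lambda_\Q$.

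\emph{Step 1: $H^i(X,\Pc_W)=0$ for $i\ge2$.} By induction and \eqref{eq:triangle}, the map
\[
H^i(X,\Pc_W\otimes\Lc_V)\to H^i(X,\Pc_W\otimes\Lc_{V+z})
\]
is an isomorphism for every list $V$ and every $z\in\Sigma$. The colimit over $V$ is the cohomology of $\Pc_W$ on $X\setminus\bigcup D_z$. This open set is affine, so the colimit is zero.

\emph{Step 2: $H^0(X,\Pc_W)=R_\Lambda$ and $H^1(X,\Pc_W)=0$.} By normality, enlarging $\Sigma$ preserves $H^0$ and is injective on $H^1$. We may therefore assume that $\Sigma$ contains a basis $B$ of a complement of $\Lambda_\tors$ in $\Lambda$. This gives a proper birational map
\[
f\colon X\to Y=\Cc^B\times\Spec R_\Lambda.
\]

First localize at a prime $\pp\subset R$ of height at most one. We claim that $Y_\pp$ is normal with rational singularities. If $\Delta\notin\pp$, it is regular. If $\pp=(\Delta)$, the local rings of $(R_\Lambda)_\pp$ at its closed points are discrete valuation rings, and the closed fibres of $\Cc$ are nodal. So $Y_\pp$ is \'etale locally smooth over a scheme with equations
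\[
u_1v_1=\dots=u_jv_j=\pi^n,
\]
where $\pi$ is a uniformizer. Over $\Q[\pi]$ these equations define a complete intersection which is regular in codimension one, and it is a toric variety. Normal toric varieties have rational singularities \cite[Chapter I]{KKMS}, so the claim follows.

Since $X$ is normal, the Leray spectral sequence for a resolution of $X_\pp$ now gives $f_*\Oc=\Oc$ and $R^1f_*\Oc=0$ over $Y_\pp$. In particular $H^1(X_\pp,\Oc)=H^1(Y_\pp,\Oc)$ is torsion-free. The generic fibre of $X$ is a disjoint union of abelian varieties, and on it $\xi_z$ is linear in $z$. Hence $\xi_z$ is linear in $z$ on $X_\pp$, and so $\Pc_W\cong\Pc_B$ there. By Lemma \ref{lem:P} and the K\"unneth formula on $Y$, both assertions of Step 2 hold after localizing at $\pp$.

By Corollary \ref{cor:dim}, the intersection $\bigcap_{z\in B}D_z=\Spec R_\Lambda$ is a section of $X\to\Spec R_\Lambda$. The torsor is trivial on this affine scheme. Evaluating at a section of the torsor gives a splitting
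\[
\RG(X,\Pc_W)\simeq R_\Lambda\oplus K.
\]
The module $H^0(K)$ is torsion-free and generically zero, so it vanishes. Any element of $H^1(K)$ is supported on a finite set $Z$ of closed points of $\Spec R$. The preimage $Z'\subset X$ of $Z$ has codimension at least two by Corollary \ref{cor:dim}, so $H^1_{Z'}(X,\Pc_W)=0$ by normality. But this group has as a summand $H^1(\RG_ZK)$, which is the submodule of $H^1(K)$ supported on $Z$. Thus $H^1(K)=0$.

\emph{Step 3: part (1).} The de Rham complex $\Pc_W\otimes\bigwedge\Q^W$ along the fibres of the torsor resolves $\Oc$. By Steps 1 and 2 its terms are acyclic, and its global sections are $R_\Lambda\otimes\bigwedge\Q^W$ with zero differential. The generators in degree one represent the classes $\pm\xi_w$. So $H^1(X,\Oc)$ is torsion-free, and the linearity of $\xi_z$ follows from linearity on the generic fibre.

\emph{Step 4: goodness when $W$ spans.} Suppose first that $W$ is a basis. We have shown that $F_+(\Pc_W)=R_\Lambda$. By duality and part (1),
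\[
H^*F_-(\Oc)\cong\Hom_R(R_\Lambda,R)\otimes\textstyle\bigwedge\Lambda_\Q
\]
as a module over $\bigwedge\Lambda_\Q$, with generators in degree zero. Filter $\Pc_W$ by polynomial degree. The resulting spectral sequence for $F_-(\Pc_W)$ starts with $H^*F_-(\Oc)[t_w\mid w\in W]$ and the differential $\sum\xi_w\,\partial/\partial t_w$. This is a polynomial de Rham complex, so $F_-(\Pc_W)=\Hom_R(R_\Lambda,R)$. Hence $\Pc_W$ is good.

If $W$ is any spanning list and $W_0\subseteq W$ is a basis, the linearity of $\xi_z$ makes $\Pc_W$ a polynomial algebra over $\Pc_{W_0}$. So it is good as well. Adding the elements of $V$ one at a time, \eqref{eq:triangle} and the inductive hypothesis show that $\Pc_W\otimes\Lc_V$ is good.

\emph{Step 5: the general case.} We use descending induction on the rank of the span of $W$. If $W$ does not span, write $V=V'+z$ with $z$ outside the rational span of $W$, and put $\M=\Pc_W\otimes\Lc_{V'}$. By Lemma \ref{lem:P}, $\M\otimes\Lc_z$ is a summand of the middle term of
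\[
0\to\Pc_{W+z}\otimes\Lc_{V'}\to\M\otimes z^*\Pc'\to(\M\otimes\Lc_z)|_{D_z}\to0.
\]
The first term is good by the descending induction. On the last term $F_\pm$ gives $F_\pm(\M|_{D_z})$, as in \eqref{eq:triangle}. The sheaf $\M|_{D_z}$ is good by the induction on $r$, since $W$ and $V'$ together span $\Lambda/z$. Flat modules are closed under extensions and summands, so $\M\otimes\Lc_z$ is good.
\end{proof}

\subsection{Flatness}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Part (1) has been proved. For (2), take $W$ empty in Proposition \ref{prop:good}. The complex $F_-(\Lc_V)$ is the dual of $\RG(X,\Lc_V^{-1})[r]$, and finitely generated flat graded $R$-modules are free.

For (3), the modules $H^0(X,\Lc_\Sigma^n)$ are flat for $n\ge1$, and $\Lc_\Sigma$ is ample.

For (4), normality gives $f_*\Oc=\Oc$. If $i>0$ and $n$ is large, the sheaf $R^if_*\Oc\otimes\Lc_\Sigma^n$ is generated by its global sections. These sections form the group $H^i(X(\Lambda,\Sigma'),\Lc_\Sigma^n)$, which vanishes by (2).
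\end{proof}

\begin{rem}
Flatness leaves no choice over the cusp. An $R$-flat quasi-coherent sheaf is the direct image of its restriction to the complement of $a=b=0$. So $X$ is the only flat scheme, finite over $\Cc^\Sigma$, with the given restriction to the family of smooth and nodal curves.
\end{rem}

\begin{rem}\label{rem:integral}
Theorem \ref{thm:geom}(3) fails over $\Z_{(p)}[a,b]$, even for $\Lambda=\Z/n$ with $p\nmid6n$. In that case the normalization has the ring of $p$-local modular forms for $\Gamma_1(n)$ as a factor. If this ring were free over $\Z_{(p)}[a,b]$, every mod $p$ form of weight one would lift to characteristic zero; this connection is studied in \cite{Mei}. Buzzard \cite{Buz} gives a form with $n=82$ and $p=199$ that does not lift.
\end{rem}

\section{Cousin complex}\label{sec:cousin}

From now on $\Lambda=G^*$, and $\Gamma$ denotes a subgroup of $\Lambda$. The purpose of this section is to compute the cohomology of $\Lc_V^{-1}$ by a complex with one summand for each $\Gamma$. Put $P_\Gamma=\Sym(\Gamma_\Q)$, and write $c_z\in P_\Gamma$ for the element of weight $-1$ given by $z\in\Gamma$.

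\subsection{Completed coordinates}
Suppose that $\Gamma$ has rank $s$ and is generated by $\Gamma\cap\Sigma$. Let $\Uc_{\Gamma}\subseteq X(\Lambda,\Sigma)$ be the open set on which the elements of $\Sigma\cap\Gamma$ avoid the line $y=0$ and the other elements of $\Sigma$ avoid $e$. It is affine, being the preimage of a product of affine schemes under a finite map. Let $A_{\Gamma,\Sigma}$ be its ring of functions. Let $I_\Gamma$ be the ideal of the closed subscheme
\[
D_\Gamma^\circ=\Uc_\Gamma\cap\bigcap_{z\in\Sigma\cap\Gamma}D_z,
\]
and let $\hat A_{\Gamma,\Sigma}$ be the $I_\Gamma$-adic completion. The points of $D^\circ_\Gamma$ are those at which the elements of $\Sigma$ equal to $e$ are exactly the elements of $\Sigma\cap\Gamma$.

For $z\in\Sigma\cap\Gamma$ the element $\ell_z=z^*\ell\in\hat A_{\Gamma,\Sigma}$ generates the ideal of $D_z$. Relations among characters hold in $\Csm$ and $\ell$ is additive. Hence $c_z\mapsto\ell_z$ defines a ring map $P_\Gamma\to\hat A_{\Gamma,\Sigma}$.

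It follows that any $s$ independent elements $z_i\in\Sigma\cap\Gamma$ give generators $\ell_{z_i}$ of $I_\Gamma\hat A_{\Gamma,\Sigma}$. So $D_\Gamma^\circ$ is open in $\bigcap D_{z_i}$. By Corollary \ref{cor:dim} and Theorem \ref{thm:geom}, the $\ell_{z_i}$ form a regular sequence and $D_\Gamma^\circ$ is flat over $R$. By the local criterion for flatness \cite[Theorem 22.3]{Mat}, the ring $\hat A_{\Gamma,\Sigma}$ is flat over $P_\Gamma$.

Let $A_\Gamma$ and $\hat A_\Gamma$ be the colimits of these rings over $\Sigma$. Then $\hat A_\Gamma$ is flat over both $A_\Gamma$ and $P_\Gamma$. Moreover $M\otimes_{A_\Gamma}\hat A_\Gamma=M$ for every $I_\Gamma$-power torsion module $M$.

\subsection{The complex}
Filter $X(\Lambda,\Sigma)$ by the closed sets $Z^s$ on which at least $s$ independent elements of $\Sigma$ are equal to $e$. By the above, $Z^s\setminus Z^{s+1}$ is the disjoint union of the open and closed subsets $D_\Gamma^\circ$ with $\Gamma$ of rank $s$. These are affine and regularly embedded of codimension $s$. The local cohomology of a line bundle along them is therefore concentrated in degree $s$. So the spectral sequence of the filtration reduces to a complex computing the cohomology of the line bundle. This is its Cousin complex \cite[Chapter IV]{Har}.

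Enlarging $\Sigma$ gives a map of Cousin complexes, because the preimage of $Z^s$ is contained in the new $Z^s$. The summand for $\Gamma$ maps to summands for subgroups containing $\Gamma$ with finite index. There are finitely many such subgroups. Only $\Gamma$ itself occurs once $\Sigma$ represents every torsion class of $\Lambda/\Gamma$. Thus, for $\Lc=\Lc_V^{-1}$ with $V$ virtual, the colimit over $\Sigma$ is a complex $(\CC^\bullet(\Lc),\partial)$ with terms
\begin{equation}\label{eq:cousin}
\CC^s(\Lc)=\bigoplus_{\rk\Gamma=s}T_\Gamma(\Lc),\qquad T_\Gamma(\Lc)=H^s_{I_\Gamma}(A_\Gamma)\otimes\Lc.
\end{equation}
By Theorem \ref{thm:geom}(4) it computes $\RG(X,\Lc)$. Write $T_\Gamma=T_\Gamma(\Oc)$. This is a torsion $P_\Gamma$-module, with $c_z$ acting as $\ell_z$. We record three properties.

\begin{enumerate}
\item[(C1)] For $z\notin\Gamma$ the map $T_\Gamma(\Lc\otimes\Lc_z^{-1})\to T_\Gamma(\Lc)$ is an isomorphism. For $z\in\Gamma$ the element $\ell_z$ generates $\Lc_z^{-1}$ along $D_z$. Hence division by $\ell_{V\cap\Gamma}=\prod_{z\in\Gamma}\ell_z^{v_z}$ identifies $T_\Gamma(\Lc_V^{-1})$ with $T_\Gamma$.
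\item[(C2)] The differential comes from $\Oc$-linear maps of sheaves and is natural in $\Lc$. On summands with $z\in\Gamma$, which are supported on $D_z$, it also commutes with power series in $\ell_z$ and with the trivialization of $\Lc_z^{-1}$ by $\ell_z$.
\item[(C3)] The component $T_{\Gamma'}(\Lc)\to T_{\Gamma''}(\Lc)$ of $\partial$ is zero unless $\Gamma'\preceq\Gamma''$. Indeed it can be computed on $\Spec\hat A_{\Gamma''}$, where the $D_z$ are cut out by the linear forms $\ell_z$. Only the strata with $\Gamma'\preceq\Gamma''$ meet this scheme.
\end{enumerate}

The same construction applies to the affine space $\Spec\Q[\ell]$, where $\Q[\ell]$ is a second copy of $P_\Gamma$, with its hyperplanes $\ell_z=0$. This gives the \emph{linear Cousin complex}. Its summands are indexed by the $\Gamma'\preceq\Gamma$, and for $\Gamma'$ of rank $s$ the summand is
\begin{equation}\label{eq:linear}
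J_{\Gamma'}=H^s_{(\ell_z\mid z\in\Gamma')}(\Q[\ell])\,[\ell_z^{-1}\mid z\in\Gamma\setminus\Gamma'].
\end{equation}
By flat base change, the Cousin complex of $\Spec\hat A_\Gamma$ is obtained from it by applying $\hat A_\Gamma\otimes_{\Q[\ell]}-$.

\begin{lemma}\label{lem:injective}
The module $T_\Gamma$ is flat over $R$. For every graded $R$-algebra $R'$, the graded torsion $P_\Gamma$-module $T_\Gamma\otimes_RR'$ is injective.
\end{lemma}
\begin{proof}
The module $T_\Gamma$ has an exhaustive filtration whose quotients are sums of copies of the flat module $A_\Gamma/I_\Gamma$, so it is flat. The Koszul cochain complex on $T_\Gamma$ of the $\ell_z$, for $z$ in a basis of $\Gamma$, is a finite resolution of $A_\Gamma/I_\Gamma$. Its terms are flat, so it remains a resolution after tensoring with $R'$. Hence $\Ext^1_{P_\Gamma}(\Q,T_\Gamma\otimes_RR')=0$, and a graded torsion module with this property is injective.
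\end{proof}

\section{The main construction}\label{sec:construction}

We now build a complex $\inj^0\to\inj^1\to\dots\to\inj^r$ in $\A(G)$, where $r$ is the rank of $G$, and prove that it is exact in positive degrees. Subgroups $H,H',H''$ of $G$ will have annihilators $\Gamma,\Gamma',\Gamma''$. For $\Gamma'\preceq\Gamma$ put
\[
P_{\Gamma,\Gamma'}=P_\Gamma[c_z^{-1}\mid z\in\Gamma\setminus\Gamma'].
\]
For a list $U$, we write $c_U$ and $\ell_U$ for the products over its elements.

\subsection{Building the injectives}
With the functors $f_H$ of Appendix \ref{app}, define
\[
\inj^s=\bigoplus_{\dim G/H=s}f_H(T_{H^\perp}).
\]
By Lemma \ref{lem:injective} and (A2), the object $\inj^s\otimes_RR'$ is injective for every graded $R$-algebra $R'$.

\subsection{Building the maps}
Let $\Gamma'\preceq\Gamma''$ have ranks $s$ and $s+1$. By adjunction, a map $f_{H'}(T_{\Gamma'})\to f_{H''}(T_{\Gamma''})$ is a $P_{\Gamma''}$-linear map $P_{\Gamma'',\Gamma'}\otimes_{P_{\Gamma'}}T_{\Gamma'}\to T_{\Gamma''}$. For $p\in P_{\Gamma''}$ and a list $U$ in $\Gamma''\setminus\Gamma'$, define
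\begin{equation}\label{eq:d}
d\Big(\frac p{c_U}\otimes\tau\Big)=p(\ell)\,\ell_U^{-1}(\partial\tau)_{\Gamma''}.
\end{equation}
Here $\tau$ is regarded as an element of $T_{\Gamma'}(\Lc_U^{-1})$ by (C1), and $\partial$ is the differential of $\CC^\bullet(\Lc_U^{-1})$. By (C2) the formula is compatible with enlarging $U$ and is balanced over $P_{\Gamma'}$. So it is well defined.

\begin{lemma}\label{lem:hom}
These maps assemble to a differential $d\colon\inj^s\to\inj^{s+1}$. For every virtual representation $V$ with $V^G=0$ there is a degree-preserving isomorphism of complexes
\[
j_V\colon\CC^\bullet(\Lc_V^{-1})\xrightarrow{\ \cong\ }\Hom_{\A(G)}(S^V,\inj^\bullet).
\]
Under these isomorphisms $S^V\to S^{V+z}$ induces the inclusion $\Lc_{V+z}^{-1}\to\Lc_V^{-1}$. The same holds after applying $-\otimes_RR'$ to $\CC^\bullet$ and $\inj^\bullet$.
\end{lemma}
\begin{proof}
We first check that $d$ lands in the direct sum. At any level, an element of $f_{H'}(T_{\Gamma'})$ is a sum of scalar multiples of elements $e(U)^{-1}\otimes\tau$, where the characters of $U$ are non-trivial on the identity component of $H'$. The $H''$-component of the image of such an element vanishes if the $\Gamma''$-component of $\partial\tau\in\CC^{s+1}(\Lc_U^{-1})$ does. This is the case for all but finitely many $\Gamma''$.

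For $\tau\in T_{\Gamma'}(\Lc_V^{-1})$, let $j_V(\tau)\colon S^V\to f_{H'}(T_{\Gamma'})$ be adjoint to $\iota_{H'}\mapsto\ell_{V\cap\Gamma'}^{-1}\tau$. By (C1) and (A4), $j_V$ is a degree-preserving isomorphism on each term. It has the stated naturality in $V$.

To compare $d\circ j_V(\tau)$ with $j_V(\partial\tau)$, evaluate their $H''$-components on $\iota_{H''}$. By (C3) both vanish unless $\Gamma'\preceq\Gamma''$. In that case write the part of $V$ lying in $\Gamma''\setminus\Gamma'$ as a difference of lists $U-U'$. The two values are
\[
d\Big(\frac{c_{U'}}{c_U}\otimes\ell_{V\cap\Gamma'}^{-1}\tau\Big)\qquad\text{and}\qquad\ell_{V\cap\Gamma''}^{-1}(\partial\tau)_{\Gamma''}.
\]
They agree by \eqref{eq:d} and (C2).

It follows that $d^2\circ j_V(\tau)=0$ for all $V$ and $\tau$. For any $H$, the module $\Phi^H\inj^s$ is generated by elements $c_U^{-1}\otimes\tau$, and each of them is the image of $\iota_H$ under $j_U(\tau)$. So $\Phi^H(d^2)=0$ for all $H$, and $d^2=0$ by (A3). The arguments are unchanged after tensoring with $R'$.
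\end{proof}

\subsection{Exactness}
Fix $H$, with annihilator $\Gamma$. The complex $N=\Phi^H\inj^\bullet$ is
\begin{equation}\label{eq:N}
N=\bigoplus_{\Gamma'\preceq\Gamma}P_{\Gamma,\Gamma'}\otimes_{P_{\Gamma'}}T_{\Gamma'},\qquad
d\Big(\frac p{c_U}\otimes\tau\Big)=\sum_{\Gamma''}\frac p{c_{U\setminus\Gamma''}}\otimes\ell_{U\cap\Gamma''}^{-1}(\partial\tau)_{\Gamma''}.
\end{equation}
The summand for $\Gamma'$ lies in degree $\rk\Gamma'$, and the second sum is over $\Gamma'\preceq\Gamma''\preceq\Gamma$ with $\rk\Gamma''=\rk\Gamma'+1$. Let $L(\Gamma)$ be the complex defined by the same formulas with the modules $J_{\Gamma'}$ of \eqref{eq:linear} in place of $T_{\Gamma'}$. We prove exactness for $L(\Gamma)$ first, and then reduce to that case.

\begin{lemma}\label{lem:moving}
The complex $L(\Gamma)$ is exact in positive degrees.
\end{lemma}
\begin{proof}
Every element of positive degree is killed by a product of classes $c_z$ with $z\in\Gamma$ primitive. It is therefore enough to show that each such $c_z$ acts injectively on cohomology.

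Multiplication by $c_z$ is bijective on the summands with $z\notin\Gamma'$, and surjective on the others. Let $K\subseteq L(\Gamma)$ be its kernel. By the long exact sequence, we must show that $K\to L(\Gamma)$ is zero on cohomology.

Choose a splitting $\Gamma=\Gamma_1\oplus\Z z$. Pullback along the corresponding projection of affine spaces gives a chain map $L(\Gamma_1)\to L(\Gamma)$, which we omit from the notation. Its image lies in summands on which $c_z$ is invertible. For $g\in L(\Gamma_1)$ put
\[
\kappa(g)=d(g/c_z)-(dg)/c_z.
\]
Then $c_z\kappa(g)=0$ and $d\kappa(g)=-\kappa(dg)$.

Suppose $g$ lies in the summand for $\Gamma'\preceq\Gamma_1$. Then $\kappa(g)$ has a single component, in the summand for $\Gamma''=\Gamma'\oplus\Z z$, and this component is the class of $g/\ell_z$. The annihilator of $\ell_z$ in $J_{\Gamma''}$ consists exactly of the classes $\tau/\ell_z$, for $\tau$ in the module $J_{\Gamma'}$ formed on $\Gamma_1=\Gamma/\Z z$. Moreover $P_{\Gamma,\Gamma''}$ is flat over $P_{\Gamma''}$, and its quotient by $c_z$ is $P_{\Gamma_1,\Gamma'}$. Every $\Gamma''\preceq\Gamma$ containing $z$ arises from a unique $\Gamma'$. Hence $\kappa\colon L(\Gamma_1)[-1]\to K$ is an isomorphism of complexes.

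So every cocycle of $K$ has the form $\kappa(g)$ with $dg=0$. It then equals $d(g/c_z)$, which is a coboundary in $L(\Gamma)$.
\end{proof}

\begin{proposition}\label{prop:exact}
For every $H$, the complex $N=\Phi^H\inj^\bullet$ is exact in positive degrees.
\end{proposition}
\begin{proof}
We use induction on the rank of $\Gamma$, the case $\Gamma=0$ being trivial. Fix $i>0$, and let $\mm\subset P_\Gamma$ be the ideal generated by the $c_z$.

\emph{Step 1: $H^i(N)$ is $\mm$-power torsion.} For a prime $\pp\neq\mm$, the set $\Gamma'=\{z\in\Gamma\mid c_z\in\pp\}$ satisfies $\Gamma'\preceq\Gamma$ and has smaller rank. By \eqref{eq:N}, the complex $N_\pp$ is a localization of $P_\Gamma\otimes_{P_{\Gamma'}}\Phi^{H'}\inj^\bullet$. This is exact in positive degrees by induction.

\emph{Step 2: restriction to an affine scheme.} For $0\neq z\in\Gamma$, define an operator $u_z$ on the summand of $N$ indexed by $\Gamma'$ by
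\[
u_z=\begin{cases}c_z^3\otimes y(z)&\text{if }z\notin\Gamma',\\1\otimes\ell_z^3\,y(z)&\text{if }z\in\Gamma'.\end{cases}
\]
In the first case $y(z)$ is regular on $\Uc_{\Gamma'}$. In the second, $\ell_z^3y(z)$ is a power series in $\ell_z$ with constant term $1$.

The operator $u_z$ commutes with each component $\Gamma'\to\Gamma''$ of $d$. If $z\in\Gamma'$ or $z\notin\Gamma''$, this follows directly from (C2). If $z\in\Gamma''\setminus\Gamma'$, take $U$ in \eqref{eq:N} to contain $z$ at least three times. Then apply the naturality of $\partial$ to the map $y(z)\colon\Lc_U^{-1}\to\Lc_{U-3z}^{-1}$.

Write $u_z=1+c_zv_z$. Here $v_z=(u_z-1)/c_z$ if $z\notin\Gamma'$, and $v_z$ is the evident power series in $\ell_z$ if $z\in\Gamma'$. Then $v_z$ is also a chain map. Indeed, on summands with $z\notin\Gamma'$ we can cancel $c_z$ from $[d,v_z]c_z=[d,u_z]=0$, and on the other summands (C2) applies.

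By Step 1, $c_zv_z$ is locally nilpotent on $H^i(N)$. So $u_z$ acts invertibly on $H^i(N)$, and
\[
H^i(N)=H^i(N'),\qquad\text{where }N'=N[u_z^{-1}\mid0\ne z\in\Gamma].
\]
Inverting the $u_z$ amounts to inverting $y(z)$ on $T_{\Gamma'}$ for all $z\in\Gamma\setminus\Gamma'$, that is, to restricting from $\Uc_{\Gamma'}$ to $\Uc_{\Gamma'}\cap\Uc_\Gamma$. Thus $N'$ is given by \eqref{eq:N} applied to the Cousin complex of $\Spec A_\Gamma$. In particular it is a complex of $A_\Gamma$-modules.

\emph{Step 3: completion.} For $0\ne z\in\Gamma$, the function $1/y(z)\in A_\Gamma$ cuts out $3D_z$. It acts on $N'$ as $c_z^3u_z^{-1}$, hence locally nilpotently on $H^i(N')$. So $H^i(N')$ is $I_\Gamma$-power torsion. By the description of the Cousin complex of $\hat A_\Gamma$ after \eqref{eq:linear},
\[
N'\otimes_{A_\Gamma}\hat A_\Gamma\cong\hat A_\Gamma\otimes_{\Q[\ell]}L(\Gamma).
\]
Since $\hat A_\Gamma$ is flat over both $A_\Gamma$ and $\Q[\ell]$, Lemma \ref{lem:moving} gives
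\[
H^i(N')=H^i(N')\otimes_{A_\Gamma}\hat A_\Gamma\cong\hat A_\Gamma\otimes_{\Q[\ell]}H^i(L(\Gamma))=0.\qedhere
\]
\end{proof}

\subsection{Formality and base change}

\begin{definition}
Let $\EE_G=\ker(d\colon\inj^0\to\inj^1)$. For the curve $C\colon y^2=x^3+\alpha x+\beta$ over $k$, make $k[u^{\pm1}]$ a graded $R$-algebra by $a\mapsto\alpha u^4$ and $b\mapsto\beta u^6$, with $u$ of weight $1$. Define $EC_G\in d\A(G)$ to be the total complex of $\inj^\bullet\otimes_Rk[u^{\pm1}]$.
\end{definition}

\begin{corollary}\label{cor:formal}
For every graded $R$-algebra $R'$, the complex $\inj^\bullet\otimes_RR'$ is an injective resolution of $\EE_G\otimes_RR'$. In particular $EC_G$ is formal, with homology $\EE_G\otimes_Rk[u^{\pm1}]$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:exact} and Lemma \ref{lem:injective}, $\Phi^H\inj^\bullet$ is a finite resolution of $\Phi^H\EE_G$ by flat $R$-modules. It therefore remains a resolution after tensoring with $R'$. Now apply (A3).
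\end{proof}

\begin{lemma}\label{lem:ring}
The object $\EE_G$ is a commutative $R$-algebra in $\A(G)$.
\end{lemma}
\begin{proof}
The module $T_0=A_0$ is a commutative $R$-algebra, hence so is $\inj^0=f_G(A_0)$. If $\Gamma=\Z z$ has rank one, then $T_\Gamma=\hat A_\Gamma[\ell_z^{-1}]/\hat A_\Gamma$. At each level, the $\Gamma$-component of $d$ is a ring map to $B\otimes_{P_\Gamma}\hat A_\Gamma[\ell_z^{-1}]$, for some $P_\Gamma$-algebra $B$, followed by the quotient by the image of $B\otimes_{P_\Gamma}\hat A_\Gamma$. That image is a subalgebra, so the kernel of each component is a subalgebra.
\end{proof}

\begin{rem}
Let $G=\T^2$ and let $C$ be a smooth complex curve. Scale its equation so that $x/y$ agrees to first order with the coordinate chosen in \cite{Bar}. Then $\ell$ is the completed coordinate of that paper, and the first map $d$ is its map $\varphi_0$. So $EC_G$ is equivalent to Barucco's object.
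\end{rem}

\section{Values on spheres of complex representations}\label{sec:values}

It remains to read off the cohomology theory from the resolution. We begin with the algebraic model of $G/H_+\wedge S^V$.

Choose a basis $z_1,\dots,z_n$ of $H^\perp$. Then $G/H$ is the product of the unit circles $S(z_i)$. So $G/H_+\wedge S^V$ is the total fibre of the cube of spheres $S^{V+z_I}$, where $I\subseteq\{1,\dots,n\}$ and $z_I$ is the list of the $z_i$ with $i\in I$. Let $K^\bullet(V)$ be the corresponding Koszul complex in $\A(G)$, with terms
\[
K^j(V)=\bigoplus_{|I|=j}S^{V+z_I}.
\]

\begin{lemma}\label{lem:cell}
Under the equivalence (A5), the spectrum $G/H_+\wedge S^V$ corresponds to the total complex of $K^\bullet(V)$.
\end{lemma}
\begin{proof}
The complex $\Phi^{H'}K^\bullet(V)$ is contractible if some $z_i$ is non-trivial on $H'$. Otherwise it is the Koszul complex of the regular sequence $c_{z_1},\dots,c_{z_n}$. By (A3), $K^\bullet(V)$ has cohomology only in its top degree, and the same holds for the complex formed from any subset of the $z_i$. Taking the fibres in the cube one at a time, we see that $\pi_*^\A(G/H_+\wedge S^V)$ is the homology of the total complex.

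Thus the two objects of $d\A(G)$ have the same homology. After applying the algebraic suspension by $-V$, both have homology $\pi_*^\A(G/H_+)$. They are therefore equivalent by (A5).
\end{proof}

\begin{proposition}\label{prop:values}
For every graded $R$-algebra $R'$, the theory represented by $\EE_G\otimes_RR'$ has values
\[
(\EE\otimes_RR')^n_H(S^V)\cong\bigoplus_{s-2w=n}H^s(X_H\otimes_RR',\Lc_V^{-1})_w.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cell}, Corollary \ref{cor:formal} and (A5), the left side is the cohomology of the total complex of $\Hom_{\A(G)}(K^\bullet(V),\inj^\bullet\otimes_RR')$.

Take $\Sigma$ to contain the $z_i$. By Corollary \ref{cor:dim}, the bundles $\Lc_{V+z_I}^{-1}$ form the Koszul resolution of $\Lc_V^{-1}|_{X_H}$ on $X_G$. By Lemma \ref{lem:hom}, our complex is obtained by applying $\CC^\bullet(-)\otimes_RR'$ to this resolution. The Cousin complexes consist of flat $R$-modules, so the total complex represents $\RG(X_H,\Lc_V^{-1})\otimes^{\mathbf L}_RR'$. Since $X_H$ is flat over $R$, this is $\RG(X_H\otimes_RR',\Lc_V^{-1})$. A class of cohomological degree $s$ and weight $w$ has total codegree $s-2w$.
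\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formality is Corollary \ref{cor:formal}, and flatness is Theorem \ref{thm:geom}(3). Compatibility with base change follows from the definition, and multiplication by $u$ gives the periodicity.

Rescaling the equation of $C$ identifies $X_H\otimes_Rk[u^{\pm1}]$ with $X_{H,C}\otimes_kk[u^{\pm1}]$. So each weight space in Proposition \ref{prop:values} is a copy of $H^s(X_{H,C},\Lc_V^{-1})$, which proves \eqref{eq:main}.

The Adams spectral sequence for $EC_G^*(S^V)$ comes from filtering the total complex of $\Hom_{\A(G)}(S^V,\inj^\bullet\otimes_Rk[u^{\pm1}])$ by resolution degree. The differential of this complex raises the resolution degree by exactly one. Hence all differentials from the second page on are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
The algebra structure is Lemma \ref{lem:ring}, and the base change statement is Corollary \ref{cor:formal}. Formula \eqref{eq:univ} is Proposition \ref{prop:values} with $R'=R$.

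Part (1) follows from Theorem \ref{thm:geom}(1), since $\xi_z$ has $s=1$ and $w=1$, and so has homological degree $1$. Finite $G$-spectra are built from the cells $G/H_+$, which gives the finite generation.

Concentration and freeness in part (2) are Theorem \ref{thm:geom}(2). To count generators, let $\Lambda$ again be any finitely generated abelian group. Let $\chi(\Lambda,V)\in\Z[q^{\pm1}]$ be the class of $\RG(X(\Lambda,\Sigma),\Lc_V)$ in the Grothendieck group of finitely generated graded $R$-modules. Theorem \ref{thm:geom}(1) gives
\[
\chi(\Lambda,0)=h_\Lambda(q)(1-q)^{\rk\Lambda}.
\]
By Lemmas \ref{lem:torsion} and \ref{lem:divisor},
\[
\chi(\Lambda,V\pm z)=\chi(\Lambda,V)+\epsilon_\pm\,\chi(\Lambda/z,V),\qquad
(\epsilon_+,\epsilon_-)=\begin{cases}(q,\,-1)&\text{if $z$ has infinite order},\\(q-1,\,q^{-1}-1)&\text{if $z$ is torsion}.\end{cases}
\]

Start from $\Lambda=H^*$ and expand over the characters of $V$ in turn. In the term where we divide out a sublist $I$, exactly $\rk I$ of its elements have infinite order at the moment they are divided out. The remaining $|I|-\rk I$ are torsion. This gives the first formula for $\chi(H^*,V)$, and the second for $(-1)^m\chi(H^*,-V)$.
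\end{proof}

\appendix
\section{Algebraic models}\label{app}

We state the facts about $\A(G)$ used above. They come from \cite{Gre08,Gre12,GS}; see also the appendix of \cite{Bar}.

\begin{enumerate}
\item[(A1)] For a connected subgroup $K$, let $\Oc_{\F/K}=\prod_HH^*(BG/H)$, where $H$ runs over the subgroups with identity component $K$. Here $H^*(BG/H)=P_{H^\perp}$. A character $z$ of $G/K$ has an Euler class $e(z)\in\Oc_{\F/K}$, whose $H$-component is $c_z$ if $z\in H^\perp$ and $1$ otherwise.

An object $M$ of $\A(G)$ consists of graded $\Oc_{\F/K}$-modules $\varphi^KM$, its \emph{levels}, with compatible isomorphisms
\[
\mathcal E^{-1}\varphi^LM\cong\mathcal E^{-1}\Oc_{\F/L}\otimes_{\Oc_{\F/K}}\varphi^KM\qquad(L\subseteq K).
\]
The set $\mathcal E$ is generated by the Euler classes of the characters of $G/L$ that are non-trivial on $K$. The category is abelian, and sums, kernels and cokernels are formed levelwise. For any subgroup $H$ we write $\Phi^HM$ for the $H$-component of $\varphi^KM$, where $K$ is the identity component of $H$. The functor $\Phi^H$ is exact.

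\item[(A2)] Let $T$ be a graded torsion $P_{H^\perp}$-module, with no condition if $H=G$. There is an object $f_H(T)$ with
\[
\Hom_{\A(G)}(M,f_H(T))=\Hom_{P_{H^\perp}}(\Phi^HM,T).
\]
Its level at a connected $L\subseteq H$ is $\mathcal E^{-1}\Oc_{\F/L}\otimes_{\Oc_{\F/K}}T$, where $K$ is the identity component of $H$. Its other levels vanish. Hence, with $\Gamma=H^\perp$ and $\Gamma'=H'^\perp$, the module $\Phi^Hf_{H'}(T)$ is $P_{\Gamma,\Gamma'}\otimes_{P_{\Gamma'}}T$ if $\Gamma'\preceq\Gamma$, and zero otherwise. A sum of objects $f_H(T)$, with $T$ injective and $H$ of fixed dimension, is injective \cite[4.1, 5.1, 5.2]{Gre08}.

\item[(A3)] If $\Phi^HM=0$ for every subgroup $H$, then $M=0$.

We include the argument. Suppose $K$ has maximal dimension with $\varphi^KM\neq0$. Passing to $G/K$, we may assume $K=1$. Let $m\in\varphi^1M$. For each circle $L$, the element $m$ is killed by some $e(U)$ with $U^L=0$. Finite unions of subgroups satisfy the descending chain condition. So there are finitely many lists $U_i$, with $e(U_i)m=0$, such that $\bigcap_i\bigcup_{z\in U_i}\ker z$ is finite. For all but finitely many finite subgroups, some $e(U_i)$ then has component $1$. Hence $m$ is the sum of finitely many of its components, and these are zero.

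\item[(A4)] For a virtual complex representation $V=\sum v_zz$, we also write $S^V$ for $\pi_*^\A(S^V)$. The module $\Phi^HS^V$ is free on a generator $\iota_H$ of degree $2\dim_{\mathbb C}V^H$. For $\Gamma'\preceq\Gamma$, the structure map is
\[
\iota_H\mapsto\prod_{z\in\Gamma\setminus\Gamma'}c_z^{-v_z}\otimes\iota_{H'}.
\]
The map $S^V\to S^{V+z}$ is multiplication by $e(z)$. The object $S^V$ is small, and suspension by $V$ is an autoequivalence of $\A(G)$ \cite[Section 2.B]{Gre12}.

\item[(A5)] Rational $G$-spectra are Quillen equivalent to $d\A(G)$ \cite[Theorem 1.1]{GS}. As in \cite{Bar}, we use that this equivalence lifts the homology functor $\pi_*^\A$ of \cite{Gre08}. The cells $G/H_+$ are determined up to equivalence by their homology \cite[12.1]{Gre08}. Maps in the derived category into the total complex of a finite complex of injectives are computed by the $\Hom$ complex.
\end{enumerate}

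\end{document}
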